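# A short proof of the Anderson transition on antitrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadel proved that the Anderson model on antitrees with normalized edge weights changes spectral type exactly at two-dimensional growth. We give a short, self-contained proof of the whole theorem, including the singular continuous phase and the exact decay rates. It uses no subordinacy theory, Carmona formula, Simon–Wolff criterion, or theorem on products of matrices. The argument for the endpoint $d=1$ also proves Sadel's conjecture that the entire spectrum is singular whenever the reciprocal shell sizes are not summable.

## 1. Introduction

Let $S_0,S_1,\dots$ be disjoint finite sets of sizes $s_n\ge1$. The antitree joins every vertex of $S_n$ to every vertex of $S_{n+1}$, with weight $(s_ns_{n+1})^{-1/2}$. Put $\Phi_n=s_n^{-1/2}1_{S_n}$ and $\Phi_{-1}=0$. The Anderson model is the bounded self-adjoint operator
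$$
(H\psi)(x)=V_x\psi(x)+s_n^{-1/2}\langle\Phi_{n+1}+\Phi_{n-1},\psi\rangle,\qquad x\in S_n .
$$
Here $V_x=\lambda v_x$ with $\lambda>0$. The $v_x\in[-1,1]$ are i.i.d., with mean $0$ and variance $\sigma^2>0$.

Let $V$ be a copy of $V_x$, and let $[V_-,V_+]$ be the convex hull of its support. For real $E\notin[V_-,V_+]$ put
$$
h=h(E)=\Big(\mathbb E\frac1{E-V}\Big)^{-1},\qquad \sigma_E^2=\operatorname{Var}\frac1{E-V}.
$$
Define
$$
I=\{E\notin[V_-,V_+]:|h(E)|<2\},\qquad \gamma(E)=\frac{h^4\sigma_E^2}{2(4-h^2)}>0\quad(E\in I).
$$
Write $r_n(\psi)=\|1_{S_n\cup S_{n+1}}\psi\|$.

**Theorem 1** (Sadel [S1]). *The set $I$ is nonempty if $\lambda\le2+2\sigma^2/(2-\sigma^2)$. For every $\lambda>0$ the following hold almost surely.*

*(i) If $\sum 1/s_n<\infty$, then $I\subset\operatorname{spec}H$ and the spectrum in $I$ is purely absolutely continuous.*

*Suppose from now on that $s_n/n^{d-1}\to C\in(0,\infty)$.*

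*(ii) If $1\le d\le2$, then $I\subset\operatorname{spec}H$ and the spectrum in $I$ is singular.*

*Suppose in addition that the law of $V$ is absolutely continuous.*

*(iii) If $1<d<2$, the spectrum in $I$ is dense pure point. Every eigenvector $\psi$ with eigenvalue $E\in I$ satisfies*
$$\frac{\log r_n(\psi)}{n^{2-d}}\to-\frac{\gamma(E)}{C(2-d)}.$$

*(iv) If $d=2$, the spectrum is purely singular continuous in $J=\{E\in I:\gamma(E)/C\le1/2\}$ and dense pure point in $I\setminus J$. Every eigenvector $\psi$ with eigenvalue $E\in I\setminus J$ satisfies*
$$\frac{\log r_n(\psi)}{\log n}\to-\frac{\gamma(E)}C.$$

### Previous work

The model behaves like a one-dimensional Schrödinger operator with a decaying random potential. That phase diagram is due to Delyon–Simon–Souillard [DSS] and Kiselev–Last–Simon [KLS].

To my knowledge, [S1] contains the only proof of all of Theorem 1. It extends the spectral theory of Jacobi matrices to operators with one propagating channel, and then adapts [KLS, §8]. The later papers [S2, S3] generalize the absolutely continuous part, again through Carmona's formula. Bourget, Moreno Flores and Taarabt [BMT] simplify parts of [KLS] on the half-line. They still quote the Last–Simon criteria [LS] and rank-one perturbation theory, and they treat the phases and the decaying solution in an appendix.

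### What is new

We replace each of the main tools in [S1] by a short direct argument.

| Step | In [S1] | Here |
|---|---|---|
| Reduction to one spectral measure | Green's function identities and their boundary limits | One elimination, done in the functional calculus |
| Absolute continuity | Weyl circles, Carmona's formula, Last–Simon criterion | Cauchy–Schwarz, giving (8) |
| Averaging the phases | Block decomposition with [KLS, Lemma 8.5] | A telescoping sum, (11) |
| Decaying solution | [LS, Theorem 8.3] if $d<2$; [KLS, Lemmas 8.7, 8.8] if $d=2$ | One identity, (12), for both cases |
| Singular spectral types | A new subordinacy theory and the Simon–Wolff criterion | Fatou's lemma and averaging over one site |

Sections 2–5 prove Theorem 1, except for singularity at $d=1$. For that case [S1] quotes the positivity of the Lyapunov exponent. Section 6 gives a direct argument instead, which proves more.

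**Theorem 2.** *If $\sum1/s_n=\infty$, then for every $\lambda>0$ the operator $H$ almost surely has no absolutely continuous spectrum.*

This is Conjecture 2 of [S1], and I know of no earlier proof. It shows that the condition in (i) is necessary as well as sufficient.

Several ideas are borrowed, although no result of the following papers is assumed.

- The scalar recursion is from [S1].
- Fourth moments, and martingale estimates for Prüfer variables and their ratios, are from [KLS].
- The Fatou arguments follow [LS], and (8) is in the spirit of [Si].
- The telescoping is a weighted form of the weak-disorder computation in [PF].
- The ratio in (12) is a path in the upper half-plane, as in [VV].
- Averaging over one site goes back to Kotani and to Simon–Wolff [SW].
- The use of a unitary representation in Section 6 follows [F, SVW].

### Standard facts used

We use the spectral theorem, elementary probability, and two textbook facts.

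**(F1)** If $m$ is the Stieltjes transform of a finite positive measure $\mu$, then $\pi^{-1}\operatorname{Im}m(E+i\eta)\,dE\to\mu$ vaguely as $\eta\downarrow0$. The limit $m(E+i0)$ exists and is finite for a.e. $E$, and $\pi^{-1}\operatorname{Im}m(E+i0)$ is the density of $\mu_{ac}$.

**(F2)** A martingale with square-integrable increments converges almost surely on the event that its conditional variances are summable [W, §12.13].

## 2. Reduction to a scalar recursion

For $x\in S_n$ put
$$
M_n(z)=\frac1{s_n}\sum_{y\in S_n}\frac1{z-V_y},\qquad a_n=\frac1{M_n},\qquad \varphi_x(z)=\frac{a_n(z)}{\sqrt{s_n}\,(z-V_x)} .
$$
The zeros and poles of all the $M_n$ form a countable set $Z\subset[V_-,V_+]$. In particular, $Z\cap I=\emptyset$.

Let $z\notin Z$ and $u_n=s_n^{-1/2}\sum_{x\in S_n}\psi(x)$ for $n\ge0$. Suppose that, with some choice of $u_{-1}$,
$$
(z-V_x)\psi(x)=s_n^{-1/2}(u_{n+1}+u_{n-1})\qquad(x\in S_n,\ n\ge0).\tag{1}
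$$
Dividing by $z-V_x$ and summing over $S_n$ gives
$$
u_{n+1}+u_{n-1}=a_n(z)u_n,\qquad\text{and hence}\qquad \psi(x)=\varphi_x(z)u_n.\tag{2}
$$
A *solution* will always mean a solution of this recursion. With $\mathbf u_n=(u_n,u_{n-1})^{T}$, it reads
$$
\mathbf u_n=T_n\mathbf u_0,\qquad T_n=A_{n-1}\cdots A_0,\qquad A_n=\begin{pmatrix}a_n&-1\\1&0\end{pmatrix}.
$$
Let $p$ be the solution with $p_0=1$ and $p_{-1}=0$. Write $\mu_\psi$ for the spectral measure of $\psi$. Let $\mu=\mu_{\Phi_0}$, and let $m$ be its Stieltjes transform.

Conversely, for $E\in I$, lift any sequence $u$ with $u_{-1}=0$ to the antitree by $(\Lambda u)(x)=\varphi_x(E)u_n$. Then $\langle\Phi_n,\Lambda u\rangle=u_n$, and
$$
(H-E)\Lambda u=\sum_n(u_{n+1}+u_{n-1}-a_nu_n)\Phi_n,\qquad |u_n|\le\|1_{S_n}\Lambda u\|\le B_E|u_n|.\tag{3}
$$
The upper bound holds because the numbers $E-V_x$ and their harmonic mean $a_n$ lie in a fixed compact interval not containing $0$.

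**Lemma 3.**

*(a) For nonreal $z$, the sequence $g_n=\langle\Phi_n,(H-z)^{-1}\Phi_0\rangle$ is the solution with $\mathbf g_0=(m,-1)^T$.*

*(b) A point $E\in I$ is an eigenvalue if and only if $p(E)\in\ell^2$. In that case $\Lambda p$ spans the eigenspace, and $\mu(\{E\})>0$.*

*(c) On $\mathbb R\setminus Z$ we have $d\mu_{\Phi_n}=p_n^2\,d\mu$, and $d\mu_{\delta_x}=\varphi_x^2p_n^2\,d\mu$ for $x\in S_n$.*

*Proof.* The vector $(H-z)^{-1}\Phi_0$ satisfies (1) with $u_{-1}=-1$. This gives (a).

An eigenvector $\psi$ satisfies (1) with $u_{-1}=0$, so $\psi=\langle\Phi_0,\psi\rangle\Lambda p$. Together with (3), this gives (b).

For (c), let $K\subset\mathbb R\setminus Z$ be compact and put $Q=1_K(H)$. Then
$$(H-V_x)Q\delta_x=s_n^{-1/2}(Q\Phi_{n+1}+Q\Phi_{n-1}).$$
This is (1), with $H$, $Q\delta_x$, $Q\Phi_n$ in place of $z$, $\psi(x)$, $u_n$. The operators $H-V_x$ and $M_n(H)$ are invertible on $\operatorname{Ran}Q$, so the same elimination gives
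$$Q\Phi_n=p_n(H)Q\Phi_0,\qquad Q\delta_x=\varphi_x(H)p_n(H)Q\Phi_0.$$
Take squared norms and use inner regularity. ∎

By (c), the spectral type of $H$ outside $Z$ is that of $\mu$. Moreover,
$$
\int_{\mathbb R\setminus Z}|\mathbf p_n|^2\,d\mu\le2.\tag{4}
$$
Fatou's lemma therefore gives
$$
\liminf_n|\mathbf p_n(E)|<\infty\qquad\text{for }\mu\text{-a.e. }E\in I.\tag{5}
$$

**Moments.** For $E\in I$, the variable $y=M_n(E)-1/h$ is an average of $s_n$ bounded, centered i.i.d. variables. So $\mathbb Ey^2=\sigma_E^2/s_n$ and $\mathbb Ey^4=O(s_n^{-2})$. Taylor's formula gives $a_n-h=-h^2y+h^3y^2+O(|y|^3)$. Hence, locally uniformly on $I$, the $a_n$ are bounded and
$$
\mathbb E(a_n-h)^j=\frac{h^{2+j}\sigma_E^2}{s_n}+O(s_n^{-3/2})\quad(j=1,2),\qquad \mathbb E|a_n-h|^3=O(s_n^{-3/2}).\tag{6}
$$

## 3. Proof of part (i)

Fix a compact interval $K\subset I$. Let $z=E+i/N$ with $E\in K$ and $N\in\mathbb N$. All constants in this section are uniform in $E$, $N$ and $n$.

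The numbers $E-V_x$ have a common sign, so $|\operatorname{Re}M_n(z)|$ is bounded below. Thus $a_n(z)=a_n(E)+O(1/N)$. By (6), the bounded variable $\varepsilon_n=a_n(z)-h(E)$ satisfies
$$|\mathbb E\varepsilon_n|+\mathbb E|\varepsilon_n|^2=O(1/s_n+1/N).$$

The matrix $\left(\begin{smallmatrix}h&-1\\1&0\end{smallmatrix}\right)$ preserves the Hermitian form $|y|_*^2=|y_1|^2-h\operatorname{Re}(y_1\bar y_2)+|y_2|^2$. This form is comparable to $|y|^2$ because $|h|<2$. Expanding in $\varepsilon_n$ gives
$$
|A_n(z)y|_*^4=|y|_*^4\big(1+\operatorname{Re}(\alpha(y)\varepsilon_n)+O(|\varepsilon_n|^2)\big),
$$
where $\alpha(y)$ is bounded and nonrandom. By independence, each step multiplies $\mathbb E|T_ny|_*^4$ by at most $1+O(1/s_n+1/N)$. Since $\sum1/s_n<\infty$,
$$
\mathbb E\|T_n(z)\|^4=O(1)\qquad(n\le N).\tag{7}
$$

Since $\|T_n^{-1}\|=\|T_n\|$, Lemma 3(a) gives $\sqrt{1+|m|^2}\le\|T_n\|\,|\mathbf g_n|$. Also,
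$$\sum_{n\ge1}|\mathbf g_n|^2\le2\|(H-z)^{-1}\Phi_0\|^2=2N\operatorname{Im}m.$$
Sum the first inequality over $1\le n\le N$ and apply Cauchy–Schwarz. The result is
$$
\operatorname{Im}m+\frac1{\operatorname{Im}m}\le\frac{1+|m|^2}{\operatorname{Im}m}\le\frac2N\sum_{n=1}^N\|T_n(z)\|^2.\tag{8}
$$

By (7), (8) and Fatou's lemma, there is almost surely a sequence $N\to\infty$ along which $\operatorname{Im}m(\cdot+i/N)$ and its reciprocal are both bounded in $L^2(K)$. By (F1), the first bound shows that $\mu$ is absolutely continuous in the interior of $K$. The second bound and Fatou's lemma show that its density is positive a.e. there. The interiors of countably many such $K$ cover $I$, which proves (i). ∎

## 4. Growing and decaying solutions

In this section $s_n/n^{d-1}\to C$ with $1<d\le2$, and $E\in I$ is fixed. Put $t_n=\sum_{j=1}^n1/s_j$. Then
$$
t_n\sim\frac{n^{2-d}}{C(2-d)}\quad(d<2),\qquad t_n\sim\frac{\log n}C\quad(d=2),\qquad\sum_n\frac1{s_nt_n^2}<\infty.\tag{9}
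$$
Let $\mathbb E_n$ denote conditional expectation given the potential on $S_0,\dots,S_{n-1}$.

Write $h=2\cos k$ with $0<k<\pi$. Since $h\ne0$, we have $k\ne\pi/2$. The variables $\xi_n=(a_n-h)/\sin k$ are uniformly bounded. By Hoeffding's inequality for $M_n$ and Borel–Cantelli, $\xi_n\to0$ almost surely. By (6), for some real constant $\kappa$,
$$s_n\mathbb E\xi_n\to\kappa,\qquad s_n\mathbb E\xi_n^2\to8\gamma,\qquad s_n\mathbb E|\xi_n|^3\to0.$$

For a nonzero real solution $u$, put $\zeta_n=e^{ik}u_n-u_{n-1}$. The map $\mathbf u_n\mapsto\zeta_n$ is a fixed real-linear bijection $\mathbb R^2\to\mathbb C$, so $|\zeta_n|\asymp|\mathbf u_n|$. The recursion becomes
$$
\zeta_{n+1}=e^{ik}(\zeta_n+\xi_n\operatorname{Im}\zeta_n)=e^{ik}\zeta_n(1+\xi_nb_n),\qquad b_n=\frac{1-q_n}{2i},\quad q_n=\frac{\bar\zeta_n}{\zeta_n}.\tag{10}
$$
Each step is a bounded shear followed by a rotation. So it preserves oriented area, and $|1+\xi_nb_n|$ is bounded away from $0$ and $\infty$.

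**Proposition 4.**

*(a) If $u$ is a nonzero real solution and $\mathbf u_1$ depends only on the potential in $S_0$, then almost surely $t_n^{-1}\log|\mathbf u_n|\to\gamma$.*

*(b) Let $u,u'$ be the solutions with $\zeta_1=1$ and $\zeta_1'=i$. Almost surely $\rho_n=\zeta_n'/\zeta_n$ has a real limit $\rho$, and $t_n^{-1}\log|\mathbf u_n'-\rho\,\mathbf u_n|\to-\gamma$.*

*Proof of (a).* The increments of $\log|\zeta_n|$ are
$$Y_n=\log|1+\xi_nb_n|=\operatorname{Re}\big(\xi_nb_n-\tfrac12\xi_n^2b_n^2\big)+O(|\xi_n|^3).$$
We have $\mathbb E_nY_n^2=O(1/s_n)$. By (9) and (F2), the series $\sum(Y_n-\mathbb E_nY_n)/t_n$ converges almost surely. Kronecker's lemma gives
$$\log|\zeta_{n+1}|=\sum_{j=1}^n\mathbb E_jY_j+o(t_n).$$
The moments of $\xi_j$ give
$$
s_j\,\mathbb E_jY_j=\gamma+\operatorname{Re}\big[(\tfrac{i\kappa}2-2\gamma)q_j+\gamma q_j^2\big]+o(1).
$$

It remains to show that $\sum_{j=1}^nq_j^l/s_j=o(t_n)$ for $l=1,2$. Since $\xi_j\to0$, (10) gives $q_{j+1}=e^{-2ik}q_j+o(1)$. Since also $s_{j+1}/s_j\to1$,
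$$
(e^{-2ilk}-1)\frac{q_j^l}{s_j}=\frac{q_{j+1}^l}{s_{j+1}}-\frac{q_j^l}{s_j}+o\Big(\frac1{s_j}\Big).\tag{11}
$$
Sum over $j$, and note that $e^{-2ilk}\ne1$.

*Proof of (b).* Preservation of area says that $\zeta_n\operatorname{Im}\zeta_n'-\zeta_n'\operatorname{Im}\zeta_n=\operatorname{Im}(\zeta_n'\bar\zeta_n)=1$. With (10), this gives
$$
\operatorname{Im}\rho_n=|\zeta_n|^{-2},\qquad \rho_{n+1}-\rho_n=\frac{\xi_n}{\zeta_n^2(1+\xi_nb_n)}=\frac{\xi_n+O(\xi_n^2)}{\zeta_n^2}.\tag{12}
$$
Fix a rational $\beta\in(0,2\gamma)$. Put $X_n=e^{\beta t_n}(\rho_{n+1}-\rho_n)$ and $c_n=e^{\beta t_n}|\zeta_n|^{-2}$. By (12),
$$|\mathbb E_nX_n|=O(c_n/s_n),\qquad \mathbb E_n|X_n|^2=O(c_n^2/s_n).$$
By (a), almost surely $c_n\le t_n^{-2}$ for large $n$. So both sequences are summable by (9), and $\sum X_n$ converges almost surely by (F2).

Summation by parts against the decreasing weights $e^{-\beta t_n}$ now shows that $\rho_n$ has a limit $\rho$, with $|\rho-\rho_n|=O(e^{-\beta t_n})$. The limit is real because $\operatorname{Im}\rho_n\to0$. Therefore
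$$|\zeta_n|^{-2}\le|\rho_n-\rho|=O(e^{-\beta t_n}).$$
Letting $\beta\uparrow2\gamma$ gives $t_n^{-1}\log|\rho_n-\rho|\to-2\gamma$. The claim follows from $\zeta_n'-\rho\zeta_n=\zeta_n(\rho_n-\rho)$. ∎

## 5. The rest of Theorem 1

**The set $I$.** On each side of $[V_-,V_+]$, the function $h$ is analytic and increasing, and $|h|\to\infty$ as $|E|\to\infty$. So $I$ consists of at most two open intervals. At the outer end of each, $|h|\to2$ and $\gamma\to\infty$. Since $\gamma$ is analytic, its level sets in $I$ are countable.

To see when $I\neq\emptyset$, take $E>\lambda$ and compute, as in [S1],
$$
E-h=\mathbb E\frac{(E-V-h)^2}{E-V}\ge\frac{\lambda^2\sigma^2+(E-h)^2}{E+\lambda}.
$$
Letting $E\downarrow\lambda$ gives $\lambda-h(\lambda+)>\lambda\sigma^2/2$. Hence $0\le h(\lambda+)<2$ whenever $\lambda\le4/(2-\sigma^2)$, which is the stated range.

**$I$ lies in the spectrum for $1\le d\le2$.** Fix $E\in I$. There is $b\in(-2,2)$ such that
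$$\liminf_n\mathbb P(|a_n-b|<\varepsilon)>0\qquad\text{for every }\varepsilon>0.$$
If $d>1$, take $b=h$ and use (6). If $d=1$, the $s_n$ are bounded. Then take $b=E-V_+$ for $E>0$ and $b=E-V_-$ for $E<0$, so that $|b|\le|h|<2$.

By independence, for every $L$ there is almost surely a block of $L$ consecutive indices on which $|a_n-b|<1/L$. Write $b=2\cos\theta$. Let $u_n=e^{in\theta}$ on this block and $u_n=0$ elsewhere. By (3), $\|(H-E)\Lambda u\|=O(1)$, while $\|\Lambda u\|\ge\sqrt L$. Thus $E\in\operatorname{spec}H$ almost surely. Apply this to a countable dense subset of $I$.

**Singularity for $1<d\le2$.** By Proposition 4(a) and Fubini, almost surely $|\mathbf p_n(E)|\to\infty$ for Lebesgue-a.e. $E\in I$. By (5), $\mu$ is singular on $I$. The case $d=1$ is contained in Theorem 2.

**Parts (iii) and (iv).** Call $E\in I$ *good* if the two solutions of Proposition 4(b) satisfy its conclusion and $u$ satisfies the conclusion of (a). This is a Borel condition on $E$ and the potential, and it does not involve the potential in $S_0$. By Fubini, the set $\mathcal N$ of energies in $I$ that are not good almost surely has Lebesgue measure zero.

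Fix $o\in S_0$, and freeze the potential at all other vertices. By the resolvent identity,
$$\langle\delta_o,(H-z)^{-1}\delta_o\rangle=\frac1{V_o-w(z)}\qquad(\operatorname{Im}z>0),$$
where $w(z)$ does not depend on $V_o$ and $\operatorname{Im}w(z)>0$. The imaginary part integrates to $\pi$ over $V_o\in\mathbb R$. By Stieltjes inversion, $\int\mu_{\delta_o}\,dV_o$ is Lebesgue measure.

The law of $V_o$ is absolutely continuous, so $\mu_{\delta_o}(\mathcal N)=0$ almost surely. On $I$ we have $d\mu_{\delta_o}=\varphi_o^2\,d\mu$ with $\varphi_o\ne0$. Hence $\mu(\mathcal N)=0$ almost surely.

At a good energy, every solution that is not a multiple of $u'-\rho u$ tends to infinity in norm. By (5), $p$ is such a multiple for $\mu$-a.e. $E\in I$. Thus, almost surely,
$$
t_n^{-1}\log|\mathbf p_n(E)|\to-\gamma(E)\qquad\text{for }\mu\text{-a.e. }E\in I.\tag{13}
$$
The conclusions now follow from (9), (13) and Lemma 3(b).

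- If $d<2$, or if $d=2$ and $\gamma(E)>C/2$, the decay in (13) implies $p\in\ell^2$. So $\mu$-a.e. such $E$ is an eigenvalue, and the spectrum in this open set is pure point. The eigenvalues are dense there because $I\subset\operatorname{spec}H$.
- If $d=2$ and $\gamma(E)<C/2$, then (13) implies $p\notin\ell^2$. So $\mu$ has no atoms there. The deterministic countable set $\{\gamma=C/2\}$ is almost surely $\mu$-null, by the same averaging over $V_o$. Hence $\mu$ is continuous on $J$, and it is singular by (ii).
- Every eigenvalue in $I$ is an atom of $\mu$, so (13) holds at every eigenvalue. By (3), $r_n(\Lambda p)\asymp|\mathbf p_{n+1}|$. This gives the stated decay rates. ∎

## 6. Proof of Theorem 2

By Fubini, for a.e. real $E$ we have $E\notin Z$ almost surely. We consider only such $E$. A tilde denotes an independent copy, and $D_n=a_n-\tilde a_n$.

### Step 1. A lower bound on the fluctuations

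*For a.e. $E$ there is $c>0$ such that*
$$
\mathbb P\big(|D_n|\ge c/\sqrt{s_n}\big)\ge c\qquad\text{for all }n.\tag{14}
$$

With $s=s_n$, we have $D_n=(W_1+\dots+W_s)/(sM_n\tilde M_n)$. The $W_j$ are independent copies of the symmetric variable $(E-\tilde V)^{-1}-(E-V)^{-1}$.

Let $2\delta=\mathbb E\min(W_1^2,1)>0$. The average of the $\min(W_j^2,1)$ lies in $[0,1]$ and has mean $2\delta$, so $\sum W_j^2\ge\delta s$ with probability at least $\delta$. Given the $|W_j|$, the signs are independent and uniform. By the Paley–Zygmund inequality, $(\sum W_j)^2\ge\frac12\sum W_j^2$ with conditional probability at least $1/12$.

So (14) holds whenever the sequence $M_n(E)$ is tight. For $E\notin[V_-,V_+]$ it is bounded, which is all that Theorem 1 requires.

For the remaining energies, use the classical fact that the derivative and the principal-value Hilbert transform of a finite measure exist and are finite a.e. [L]. Apply it to the law of $V$, and put $Y=1/(E-V)$. For a.e. $E$ there is then a constant $B$ such that
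$$\mathbb P(|Y|>t)\le B/t,\qquad|\mathbb E[Y1_{|Y|\le t}]|\le B\qquad(t>0).$$
The first bound implies $\mathbb E[Y^21_{|Y|\le t}]\le2Bt$. Truncating at $t=Rs_n$ and using Chebyshev's inequality gives $\mathbb P(|M_n|>B+R)\le3B/R$. This is tightness.

### Step 2. The transfer matrices diverge along a subsequence

The group $SL(2,\mathbb R)$ acts isometrically on real $L^2(\mathbb R^2)$ by $U(T)f=f\circ T^{-1}$. For the unit vector $F(y)=\sqrt{2/\pi}\,e^{-|y|^2}$, a Gaussian integral gives
$$\langle F,U(T)F\rangle=\frac2{\|T\|+\|T\|^{-1}}\ge\frac1{\|T\|}.$$
For the shear $\tau_D=U\left(\begin{smallmatrix}1&0\\D&1\end{smallmatrix}\right)$, this inner product equals $2/\sqrt{4+D^2}\le|D|^{-1/2}$. So the average $\bar F=L^{-1}\sum_{j=0}^{L-1}\tau_{-jD}F$ satisfies $\|\bar F\|^2\le L^{-1}+4|LD|^{-1/2}$.

Let $\|f\|\le1$. Since $\|\tau_{jD}f-f\|\le j\|\tau_Df-f\|$, we obtain
$$
\langle F,f\rangle=\langle F-\bar F,f\rangle+\langle\bar F,f\rangle\le L\|\tau_Df-f\|+L^{-1/2}+2|LD|^{-1/4}.\tag{15}
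$$

Put $f_n=\mathbb E\,U(T_n)F$. By independence, $f_{n+1}=\mathbb E\,U(A_n)f_n$. Also $U(A_n^{-1}\tilde A_n)=\tau_{D_n}$. Hence the variance of the random vector $U(A_n)f_n$ is
$$
\Delta_n:=\|f_n\|^2-\|f_{n+1}\|^2=\tfrac12\,\mathbb E\|\tau_{D_n}f_n-f_n\|^2 .
$$
Let $K$ be a bounded interval containing $[-2-\lambda,2+\lambda]\supset\operatorname{spec}H$. Since $\sum_n\Delta_n\le1$ and $\sum1/s_n=\infty$, we have $\liminf s_n\int_K\Delta_n\,dE=0$. So along a deterministic subsequence, $s_n\Delta_n(E)\to0$ for a.e. $E\in K$.

Fix such an $E$ at which (14) also holds. For each $n$ there is a number $D$ with
$$|D|\ge c/\sqrt{s_n},\qquad\|\tau_Df_n-f_n\|^2\le2\Delta_n/c.$$
Apply (15) with $L=\lceil R\sqrt{s_n}\rceil$, where $R\ge1$. This gives
$$
\mathbb E\|T_n\|^{-1}\le\langle F,f_n\rangle\le2R\sqrt{2s_n\Delta_n/c}+R^{-1/2}+2(cR)^{-1/4}.
$$
Let $n\to\infty$ along the subsequence, and then let $R\to\infty$. By dominated convergence, $\int_K\mathbb E\|T_n\|^{-1}dE\to0$. Along a further subsequence, almost surely,
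$$
\|T_n(E)\|\to\infty\qquad\text{for a.e. }E\in K.\tag{16}
$$

### Step 3. Fatou's lemma

Let $H'$ be the operator on the antitree with $S_0$ deleted, and put $m'=\langle\Phi_1,(H'-z)^{-1}\Phi_1\rangle$. Its analogue of $p$ is the solution $p'$ with $p'_0=0$ and $p'_1=1$. The columns of $T_n$ are $\mathbf p_n$ and $-\mathbf p_n'$. Applying (4) to $H$ and to $H'$, and using (F1), we get
$$
\int\|T_n(E)\|^2\min\big(\operatorname{Im}m(E+i0),\operatorname{Im}m'(E+i0)\big)\,dE\le4\pi .
$$
By (16) and Fatou's lemma, the minimum vanishes a.e. on $K$.

Restricting the equation $(H-z)\psi=\Phi_0$ to the shells $n\ge1$ gives $g_1=-mm'$. Lemma 3(a) gives $g_1-1=a_0m$. Hence $m(a_0+m')=-1$. For a.e. $E$, therefore, $m(E+i0)$ is real whenever $m'(E+i0)$ is real.

It follows that $\operatorname{Im}m(E+i0)=0$ a.e., so $\mu$ is singular. Since $Z$ is countable, Lemma 3(c) shows that every $\mu_{\delta_x}$ is singular. This proves Theorem 2, and with it the case $d=1$ of Theorem 1(ii). ∎
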